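# Analytical formulas for neutrino-fermion scattering cross sections to all orders in α at small energy transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two formulas for the scattering of a massless neutrino on a spin-½ fermion of mass $m$, with any number of photons in the final state. Both hold to all orders in $\alpha$. The first gives the total cross section through relative order $(E/m)^3$, where $E$ is the neutrino energy. The second gives the spectrum of visible energy $T$ through relative order $(T/m)^2$, at any neutrino energy. The only inputs are the charge, the magnetic moment and the elastic weak form factors of the target. For $f=e$ we evaluate the complete $O(\alpha^2)$ QED correction to the total cross section through $(E/m)^3$, including the axial anomaly. This goes one order in $\alpha$ beyond the existing results with a massive electron.

## I. Introduction

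Linder [1] derived the tree-level cross section for $\nu f\to\nu f$ with the fermion mass retained. There are three reasons to go further: *i)* a measured cross section includes photon emission, *ii)* elastic form factors are known to more loops than any inclusive cross section with a massive electron, and *iii)* for a composite target one would like to know which corrections are independent of its structure.

The $O(\alpha)$ corrections for $f=e$ were developed in Refs. [2,3]. The most complete result is that of Tomalak and Hill [4], who give the total cross section and the visible-energy spectrum at $O(\alpha)$ with exact mass dependence. Nucleon targets were recently treated in Ref. [5], where corrections on the proton line are omitted from the inclusive rate. We know of no inclusive $O(\alpha^2)$ result for energy transfers of order $m$ or below. In general it would require two-photon emission and the one-loop correction to hard bremsstrahlung.

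We show that at small energy transfer these contributions, and those of all higher orders, reduce to elastic quantities. The method builds on the low-energy theorems of Low, Gell-Mann and Goldberger, and Adler and Dothan [6]. The closest earlier calculation is that of Hill [7], who found the $\nu N\to\nu N\gamma$ amplitude at leading order in $1/m$ and studied a structure-dependent contact term at the next order. Heavy-particle effective theory was used for all-order soft-photon theorems by Engel [8]. Our additions are the first recoil correction to the inclusive structure functions, the proof that neither the contact term nor rescattering affects it, and the two cross-section formulas.

Sec. II fixes the notation, Sec. III gives the effective interaction, and Sec. IV identifies the diagrams that contribute. The calculation is in Sec. V, and the results for specific targets are collected in Sec. VI. We set $\hbar=c=1$ and work to lowest order in $G_F$. "All orders" means order by order in perturbation theory. Remainders $O(\dots)$ may contain logarithms.

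## II. Cross section

Consider $\nu(k_1)+f(p)\to\nu(k_2)+f(p')+\text{photons}$ on a free, unpolarized target. Let $E$ and $E'$ be the laboratory neutrino energies, and define

$$
q=k_1-k_2,\qquad Q^2=-q^2,\qquad K=\frac{(p+q)^2-m^2}{2m},\qquad \omega=\frac Em,\qquad t=\frac{Q^2}{2m^2}.
$$

The visible energy is $T=E-E'=mt+K$. Lorentz invariance gives

$$
\frac{d^2\sigma}{dQ^2dK}=\frac{G_F^2}{4\pi E^2}\Big[NW_2+Q^2W_1+hQ^2\frac{E+E'}{m}W_3\Big],\qquad N=2EE'-\frac{Q^2}{2}\ge0 . \tag{1}
$$

Here $h=1$ for neutrinos and $h=-1$ for antineutrinos. The $W_i$ depend only on $Q^2$ and $K$.

The elastic vertex is $F_1\gamma^\mu+iF_2\sigma^{\mu\nu}q_\nu/2m-G_A\gamma^\mu\gamma_5$, up to a term in $q^\mu$ that does not contribute. Infrared poles of the form factors are subtracted in the $\overline{\rm MS}$ scheme at the scale $m$. With $G_M=F_1+F_2$, the elastic cross section is $d\sigma/dt=(G_F^2m^2/\pi)f(t)$, where

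$$
\begin{aligned}
f(t)={}&\Big(1-\frac t\omega-\frac{t}{2\omega^2}\Big)\Big(F_1^2+\frac t2F_2^2+G_A^2\Big)\\
&+\frac{t}{\omega^2}\Big[\frac t2G_M^2+\Big(1+\frac t2\Big)G_A^2\Big]+h\frac t\omega\Big(2-\frac t\omega\Big)G_MG_A .
\end{aligned}\tag{2}
$$

We define static couplings and slopes by

$$
F_1=V-r_V\frac{Q^2}{m^2}+\dots,\qquad G_M=M-r_M\frac{Q^2}{m^2}+\dots,\qquad G_A=A-r_A\frac{Q^2}{m^2}+\dots \tag{3}
$$

The fermion has charge $Ze$ and magnetic moment $\mu e/2m$.

For constant form factors, Eq. (2) can be integrated over $0\le t\le\omega\eta$, where $\eta=2\omega/(1+2\omega)$. The result is

$$
\begin{aligned}
\sigma_B=\frac{G_F^2mE}{\pi}\Big[&\frac{V^2+A^2}{2}\eta+A^2\eta(1-\eta)+\frac{M^2+A^2}{6}\eta^3\\
&+\frac{(M-V)^2}{12}\omega\eta^2+hMA\Big(\eta^2-\frac{\eta^3}{3}\Big)\Big].
\end{aligned}\tag{4}
$$

For $M=V=g_V$ and $A=g_A$ this is the formula of Ref. [1]. As there, $W$ exchange in $\nu_ee$ scattering is included by the shift $g_{V,A}\to g_{V,A}+1$.

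## III. Neutrino interactions at low energy

We assume that the strong and electromagnetic interactions conserve parity, time reversal and the weak vector current. We also assume that $f$ is stable and that a gap $\Lambda$ separates the states "$f$ plus photons" from all others. For the electron, $\Lambda\sim m$.

At momentum transfers small compared with $\Lambda$, the process is described by nonrelativistic QED [9]. The neutrinos act as a conserved external field $l^\mu$. All loops at the scales $\Lambda$ and $m$ are contained in the coefficients of local operators. We count both scales as $m$.

Let $\mathcal A^\mu$, $\mathbf E$ and $\mathbf B$ be the electromagnetic potential and fields. Let $\mathbf E_l$ and $\mathbf B_l$ be the fields formed in the same way from $l^\mu$. Put

$$
a^\mu=Ze\mathcal A^\mu+Vl^\mu,\qquad \boldsymbol\pi=-i\nabla-\mathbf a,
$$

$$
\boldsymbol{\mathcal B}=\mu e\mathbf B+M\mathbf B_l,\qquad \boldsymbol{\mathcal E}=(2\mu-Z)e\mathbf E+(2M-V)\mathbf E_l .
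$$

The Foldy–Wouthuysen reduction of the Dirac equation with the physical static couplings gives, through $1/m^2$,

$$
\begin{aligned}
H={}&a^0+\frac{\boldsymbol\pi^2}{2m}-\frac{\boldsymbol\sigma\cdot\boldsymbol{\mathcal B}}{2m}-\frac{\boldsymbol\sigma\cdot(\boldsymbol{\mathcal E}\times\boldsymbol\pi-\boldsymbol\pi\times\boldsymbol{\mathcal E})}{8m^2}\\
&+A\Big(\boldsymbol\sigma\cdot\mathbf l-\frac{\{\boldsymbol\sigma\cdot\boldsymbol\pi,l^0\}}{2m}-\frac{[\boldsymbol\sigma\cdot\boldsymbol\pi,[\boldsymbol\sigma\cdot\boldsymbol\pi,\boldsymbol\sigma\cdot\mathbf l]]}{8m^2}\Big).
\end{aligned}\tag{5}
$$

We have omitted $1/m^2$ terms with no transverse photon, such as the Darwin and radius terms. Their elastic effect is included in Eq. (2), and they enter photon emission only at $1/m^3$.

Any further $1/m^2$ operator linear in $l$ contains one field strength and no other derivative. Parity and time reversal allow $l^0\boldsymbol\sigma\cdot\mathbf B$ and $\boldsymbol\sigma\cdot(\mathbf E\times\mathbf l)$ for the vector current, and only $\mathbf B\cdot\mathbf l$ for the axial current. The vector part of Eq. (5) already conserves the current, and no combination of the two vector operators does. The only addition is therefore

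$$
\delta H\propto e\,\mathbf B\cdot\mathbf l/m^2 . \tag{6}
$$

This is the contact term of Ref. [7]. Its coefficient is not fixed by the form factors.

There are also operators without the fermion. The couplings of $l$ to one or two photons vanish for on-shell photons, the latter by the Landau–Yang theorem. Field redefinitions thus move them into fermion operators. The coupling of $l$ to three photons and the Euler–Heisenberg interaction begin at $1/m^4$.

## IV. Feynman rules and power counting

We use Coulomb gauge and dimensional regularization, with fermion propagators expanded about the static limit. Coulomb photons with both ends on the fermion line give scaleless integrals and vanish. So do all photon loops on the fermion line in the elastic amplitude.

**Low neutrino energy, $E\ll m$.** Every vertex containing a transverse photon costs at least $1/m$. The only two-photon vertex of that order is the Thomson term $Z^2e^2\boldsymbol{\mathcal A}^2/2m$. For the cross section through $1/m^3$ we therefore need three things:

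1. the tree amplitude for one photon through $1/m^2$;
2. the two-photon amplitude at $1/m$, which comes from the Thomson vertex;
3. the one-photon loop at $1/m^2$, in which a virtual photon is rescattered by the Thomson vertex.

Contribution 2 vanishes. The Thomson vertex is independent of spin and fermion momentum, so it commutes with the leading weak vertex. The two time orderings have opposite energy denominators and cancel. Every multiphoton amplitude is thus $O(1/m^2)$, and its square is $O(1/m^4)$.

In contribution 3 the static vertex conserves the photon energy $k$. The magnetic part of the leading emission amplitude is odd in the loop momentum and integrates to zero. The electric dipole part is multiplied by

$$
1-\frac{Z^2e^2}{m}\,\frac23\int\frac{d^3k'}{(2\pi)^3}\frac{1}{\mathbf k'^2-k^2-i0}=1-\frac{2i\alpha Z^2k}{3m}. \tag{7}
$$

To this order Eq. (7) is a phase. Electric and magnetic dipole waves do not interfere after integration over the photon direction, so the phase drops out.

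Only contribution 1 remains. All higher orders in $\alpha$ enter through the physical constants in Eqs. (3), (5) and (6).

**Small visible energy, $T\ll m$, at fixed $E$.** Now $Q\sim mv$ and $k\sim mv^2$, with $v^2\sim T/m$. Including its energy denominator, a vertex $\mathbf p\cdot\boldsymbol{\mathcal A}/m$ costs a factor $v$. Every other one-photon vertex costs at least $v^2$. The Thomson vertex costs $v^2$, and other multiphoton vertices cost more.

Through $v^4$, the cross section thus contains at most two photon lines. If there are two, all their vertices are of leading order. Those involving the Thomson term drop out exactly as above. The rest are eikonal and exponentiate [10]. Symmetry about the beam axis removes the terms of order $v^3$ and $v^5$.

## V. Neutrino-fermion scattering

### A. One-photon amplitude

We work in the Breit frame of the fermion, $\mathbf p'=-\mathbf p=\boldsymbol\Delta/2$, where $\boldsymbol\Delta=\mathbf q-\mathbf k$ and $q^0=k$. The photon has momentum $\mathbf k=k\mathbf n$ and real polarization $\boldsymbol\epsilon$. Define

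$$
\boldsymbol\beta=\mathbf n\times\boldsymbol\epsilon,\qquad \mathbf u=\mathbf q/k,\qquad \mathbf d=\mathbf l-\mathbf u\,l^0 .
$$

Then $u^2=1+Q^2/k^2$, and current conservation reads $\mathbf u\cdot\mathbf l=l^0$.

Write the amplitude as $(e/m)\mathcal T$. Second-order perturbation theory with Eqs. (5) and (6) gives

$$
\mathcal T=\frac{g_+j_+}{k-\mathbf q\cdot\mathbf k/2m}-\frac{j_-g_-}{k+\mathbf q\cdot\mathbf k/2m}+\mathcal C .
$$

The photon, weak and contact vertices are

$$
\begin{aligned}
g_\pm&=\mp\frac Z2\boldsymbol\epsilon\cdot\mathbf q+\frac{i\mu k}{2}\boldsymbol\sigma\cdot\boldsymbol\beta\pm\frac{i(2\mu-Z)k}{8m}\boldsymbol\sigma\cdot(\boldsymbol\epsilon\times\mathbf q),\\
j_\pm&=Vl^0+A\boldsymbol\sigma\cdot\mathbf l\mp\frac{V\mathbf l\cdot\mathbf k+Al^0\boldsymbol\sigma\cdot\mathbf k}{2m}-\frac{iM}{2m}\boldsymbol\sigma\cdot(\mathbf q\times\mathbf l),\\
\mathcal C&=Z(V\boldsymbol\epsilon\cdot\mathbf l+Al^0\boldsymbol\sigma\cdot\boldsymbol\epsilon)-\frac{ik}{4m}\boldsymbol\sigma\cdot\big(\boldsymbol\epsilon\times[(2\mu-Z)V\mathbf l+(2M-V)Z\mathbf d]\big)\\
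&\quad-\frac{iZA}{4m}\mathbf l\cdot(\boldsymbol\epsilon\times\mathbf q)+\frac{ik}{2m}c\,\boldsymbol\beta\cdot\mathbf l .
\end{aligned}
$$

The unknown constant $c$ includes Eq. (6). Expanding in $1/m$ gives

$$
\mathcal T=t_0+\boldsymbol\sigma\cdot\mathbf s_0+\frac{ik}{2m}\,(t_1+\boldsymbol\sigma\cdot\mathbf s_1), \tag{8}
$$

$$
\begin{aligned}
t_0&=ZV\,\boldsymbol\epsilon\cdot\mathbf d,\\
\mathbf s_0&=ZA[l^0\boldsymbol\epsilon-(\boldsymbol\epsilon\cdot\mathbf u)\mathbf l]-\mu A\,\boldsymbol\beta\times\mathbf l,\\
t_1&=\mu A(\mathbf u\cdot\mathbf n)\,\boldsymbol\beta\cdot\mathbf l+(\mu-Z)A\,\mathbf l\cdot(\boldsymbol\epsilon\times\mathbf u)+c\,\boldsymbol\beta\cdot\mathbf l,\\
\mathbf s_1&=-(\mu V+MZ-ZV)\,\boldsymbol\epsilon\times\mathbf d-\mu V(\mathbf n\cdot\mathbf d)\boldsymbol\beta+ZM(\boldsymbol\epsilon\cdot\mathbf u)\,\mathbf u\times\mathbf d+\mu M\,\boldsymbol\beta\times(\mathbf u\times\mathbf d).
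\end{aligned}
$$

The vector part depends on $l$ only through $\mathbf d$, as current conservation requires. The spin average is

$$
\overline{|\mathcal T|^2}=|t_0|^2+|\mathbf s_0|^2+\frac km\,\mathrm{Im}\,(t_0t_1^*+\mathbf s_0\cdot\mathbf s_1^*).
$$

In this frame the $1/m$ correction therefore lies entirely in the vector–axial interference.

Let $\langle\dots\rangle$ denote the sum over polarizations and the average over $\mathbf n$. We use

$$
\langle\epsilon_i\epsilon_j\rangle=\langle\beta_i\beta_j\rangle=\tfrac23\delta_{ij},\qquad \langle\epsilon_i\beta_jn_k\rangle=\tfrac13\varepsilon_{ijk},
$$

$$
\langle\epsilon_i\beta_j\rangle=\langle\epsilon_i\epsilon_jn_k\rangle=\langle\beta_i\beta_jn_k\rangle=0 .
$$

The leading terms and their first angular moment are

$$
\begin{aligned}
\langle|t_0|^2+|\mathbf s_0|^2\rangle&=\tfrac23\big[Z^2V^2|\mathbf d|^2+Z^2A^2(|l^0|^2+u^2|\mathbf l|^2)+2\mu^2A^2|\mathbf l|^2\big],\\
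\langle\mathbf n\,(|t_0|^2+|\mathbf s_0|^2)\rangle&=-\tfrac43\mu ZA^2\,\mathrm{Re}(l^{0*}\mathbf l).
\end{aligned}\tag{9}
$$

In the interference, **the constant $c$ multiplies $\langle\epsilon_i\beta_j\rangle$ and drops out.** Put $Y=\mathbf u\cdot(\mathbf l\times\mathbf l^*)$. In units of $AY/3$, the product $t_0t_1^*$ gives $ZV(2Z-\mu)$. The four terms of $\mathbf s_1$ give, in order,

$$
-2Z(\mu V+MZ-ZV),\qquad \mu ZV,\qquad 2Z^2Mu^2,\qquad 4\mu^2M .
$$

The sum is

$$
\langle t_0t_1^*+\mathbf s_0\cdot\mathbf s_1^*\rangle=\frac23AY\Big[Z^2M\frac{Q^2}{k^2}+C\Big],\qquad C=2\mu^2M+ZV(2Z-\mu). \tag{10}
$$

### B. Structure functions

For $K>0$ write $W_i=(2\alpha/3\pi m^2)w_i$, and let $\rho$ be the bracket in Eq. (1) with $W_i\to w_i$. Let $E_1$ and $E_2=E_1-k$ be the Breit-frame neutrino energies, and put $N_0=2E_1E_2-Q^2/2$. With the factor $4G_F^2$ removed, the neutrino trace gives

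$$
|l^0|^2=N_0,\qquad |\mathbf l|^2=N_0+Q^2,\qquad \mathrm{Re}(l^{0*}\mathbf l)=E_2\mathbf k_1+E_1\mathbf k_2,\qquad k\,\mathrm{Im}\,Y=hQ^2(E_1+E_2).
$$

Recoil can be treated as a change of variables. Up to a constant, $E^2d\sigma\,dE$ is the squared amplitude times the invariant measures of $k_1$, $k_2$, $k$ and $p'$ and the momentum-conserving delta function. The laboratory measure $d^3p'/2p'^0$ equals $d^3\Delta/2m$ up to relative $O(1/m^2)$. The Breit-frame variables therefore have the phase space of an infinitely heavy target, and their density is $\tfrac32k\langle\overline{|\mathcal T|^2}\rangle$.

The interference term is already of order $1/m$, so Eq. (10) gives $w_3$ directly. The remaining density is, by Eq. (9),

$$
\rho_0=N_0\Big[Z^2(V^2+A^2)\frac{Q^2}{k}+2A^2(Z^2+\mu^2)k\Big]+Q^2\Big[Z^2V^2k+Z^2A^2\frac{Q^2}{k}+A^2(Z^2+2\mu^2)k\Big].
$$

The invariants $E=p\cdot k_1/m$ and $K=p'\cdot k/m$ differ from $E_1$ and $k$ by

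$$
\delta E=\frac{kE_1+Q^2/2-k\,\mathbf n\cdot\mathbf k_1}{2m},\qquad \delta K=\frac{k(k-\mathbf n\cdot\mathbf q)}{2m}.
$$

To first order, a density changes by minus the divergence of the density times the shift. The terms linear in $\mathbf n$ follow from the second line of Eq. (9). With $\rho_1=2\mu ZA^2kN_0$, we obtain

$$
\rho=\rho_0-\frac{Q^2}{4m}\partial_{E_1}\rho_0-\frac{k}{2m}\big(3+E_1\partial_{E_1}+k\partial_k\big)(\rho_0+\rho_1),
$$

evaluated at $E_1=E$ and $k=K$. Now use

$$
\partial_{E_1}N_0=4E_1-2k,\qquad (E_1\partial_{E_1}+k\partial_k)N_0=2N_0+Q^2,\qquad N=N_0-EQ^2/m .
$$

The result takes the form required by Eq. (1), with

$$
\begin{aligned}
w_1&=Z^2A^2\frac{Q^2}{K}\Big(1-\frac Km\Big)+\big[Z^2(V^2+A^2)+2\mu^2A^2\big]K\Big(1-\frac{2K}{m}\Big)-\mu ZA^2\frac{K^2}{m},\\
w_2&=Z^2(V^2+A^2)\frac{Q^2}{K}\Big(1-\frac{2K}{m}\Big)+2A^2(Z^2+\mu^2)K\Big(1-\frac{3K}{m}\Big)-6\mu ZA^2\frac{K^2}{m},\\
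w_3&=A\Big(Z^2M\frac{Q^2}{K}+CK\Big).
\end{aligned}\tag{11}
$$

As an independent check, take a pointlike left-handed fermion, $Z=\mu=V=M=A=m=1$. With $J=p'/(p'k)-p/(pk)$, the exact tree-level trace is proportional to

$$
-J^2(pk_1)(p'k_2)+(pk_1)\Big[Jk_2+(1-Jp')\frac{kk_2}{p'k}\Big]+(p'k_2)\Big[Jk_1+(1-Jp)\frac{kk_1}{pk}\Big].
$$

Average this over photon angles and expand. The antisymmetric part gives $w_3=Q^2/K+3K$. The trace of the symmetric part transverse to $q$ gives

$$
3Q^2w_1-(Q^2+T^2)w_2=Q^4(1-K)/K+Q^2K(6-9K)-4K^3+18K^4 .
$$

Both agree with Eq. (11).

### C. Soft photons

For soft photons, $K$ is their total energy in the rest frame of the final fermion. In that frame the initial fermion has speed $v$, with $v^2=1-(1+t)^{-2}$. In $4-2\varepsilon$ dimensions the photon measure acquires the factor $(m/k\sin\theta)^{2\varepsilon}$. After $\overline{\rm MS}$ subtraction, the eikonal probability for one photon with $K<\delta$ is

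$$
S_1=\frac{\alpha Z^2}{2\pi}\int_{-1}^1dy\,\frac{v^2(1-y^2)}{(1-vy)^2}\ln\frac{\delta\sqrt{1-y^2}}{m}.
$$

The mean of $\ln\sqrt{1-y^2}$ is $\ln2-\frac56$ with weight $1-y^2$, and $\ln2-\frac{31}{30}$ with weight $y^2(1-y^2)$. Using $v^2=2t-3t^2+\dots$, we find

$$
S_1=b\Big[t\Big(\ln\frac{2\delta}{m}-\frac56\Big)-t^2\Big(\frac{3}{10}\ln\frac{2\delta}{m}-\frac1{100}\Big)\Big]+O(t^3),\qquad b=\frac{4\alpha Z^2}{3\pi}. \tag{12}
$$

The sum over any number of eikonal photons is $S=e^{S_1-\gamma_EB}/\Gamma(1+B)$, where $B=\partial S_1/\partial\ln\delta$ [10]. Hence

$$
S(\delta,t)=1+S_1+\frac{b^2t^2}{2}\Big[\Big(\ln\frac{2\delta}{m}-\frac56\Big)^2-\frac{\pi^2}{6}\Big]+O(t^3). \tag{13}
$$

### D. Total cross section

Put $\xi=K/E$, $\bar\xi=1-\xi$ and $\lambda=\ln2\omega$. In units where $E=1$, the range is $0\le Q^2\le4\bar\xi/(1+2\omega)$. To first order in $\omega$,

$$
\frac14\int dQ^2\,\{N,\ NQ^2,\ Q^2,\ Q^4\}=\Big\{\bar\xi^2(1-2\omega),\ \tfrac43\bar\xi^3(1-4\omega),\ 2\bar\xi^2(1-4\omega),\ \tfrac{16}3\bar\xi^3(1-6\omega)\Big\}. \tag{14}
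$$

By Eqs. (1) and (11), the radiative cross section is $(G_F^2E^2/\pi)(2\alpha/3\pi)\,\omega^2\int d\xi\,R$, where

$$
\begin{aligned}
R={}&Z^2V^2(1-4\omega-2\omega\xi)\Big(\frac{4\bar\xi^3}{3\xi}+2\xi\bar\xi^2\Big)\\
&+Z^2A^2\Big[\frac{\bar\xi^3}{\xi}\Big(\frac{20}{3}-\frac{112}{3}\omega-8\omega\xi\Big)+\xi\bar\xi^2(4-12\omega-10\omega\xi)\Big]\\
&+A^2\xi\bar\xi^2\big[\mu^2(6-20\omega-14\omega\xi)-8\mu Z\omega\xi\big]+hA\omega(2-\xi)\Big(\frac{16}{3}Z^2M\frac{\bar\xi^3}{\xi}+2C\xi\bar\xi^2\Big).
\end{aligned}
$$

We integrate over $K>\delta$ and add $S_1$ times the elastic cross section. The cutoff cancels, and the net effect is the replacement

$$
\int d\xi\,\frac{\bar\xi^{\,n}}{\xi}\ \to\ \lambda-\frac56-\sum_{j=1}^n\frac1j .
$$

The other integrals are polynomial. The elastic terms containing the slopes follow from Eq. (14) at $\xi=0$. Adding these pieces gives our first result:

$$
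\boxed{\begin{aligned}
\sigma=\sigma_B+\frac{G_F^2E^2}{\pi}\Big\{&\omega^2\Big[-\frac83(Vr_V+5Ar_A)+\frac{2\alpha}{3\pi}I_2\Big]\\
+{}&\omega^3\Big[\frac{32}{3}\big(Vr_V+7Ar_A-hMr_A-hAr_M\big)+\frac{2\alpha}{3\pi}I_3\Big]+O(\omega^4)\Big\}
\end{aligned}} \tag{15}
$$

Here $\sigma_B$ is Eq. (4), $C$ is defined in Eq. (10), and

$$
\begin{aligned}
I_2={}&Z^2V^2\Big(\frac43\lambda-\frac{61}{18}\Big)+Z^2A^2\Big(\frac{20}{3}\lambda-\frac{157}{9}\Big)+\frac12\mu^2A^2,\\
I_3={}&-Z^2V^2\Big(\frac{16}{3}\lambda-\frac{574}{45}\Big)-Z^2A^2\Big(\frac{112}{3}\lambda-\frac{866}{9}\Big)-\frac{4}{15}\mu(8\mu+Z)A^2\\
&+hA\Big[Z^2M\Big(\frac{32}{3}\lambda-\frac{268}{9}\Big)+\frac{4}{15}C\Big].
\end{aligned}
$$

No formula in terms of elastic data can reach the next order. The allowed polarizability operator $e\,\mathbf E\cdot\mathbf E_l/m^3$ has no elastic matrix element, but it adds a real multiple of $(k/m)^2\boldsymbol\epsilon\cdot\mathbf d$ to $t_0$. Whenever $ZV\ne0$, its interference with $t_0$ has a fixed sign and changes the $\omega^4$ term.

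### E. Visible-energy spectrum

Now hold $\omega$ fixed and let $x=T/m\to0$. Eq. (2) gives $f(t)=f_0+f_1t+\dots$, with

$$
f_0=V^2+A^2,\qquad f_1=\frac{A^2-V^2}{2\omega^2}+\frac{2hMA-V^2-A^2}{\omega}+\frac{(M-V)^2}{2}-4(Vr_V+Ar_A).
$$

By dimensional analysis, the tree-level $w_i$ are sums of terms $Q^{2j}K^n/m^{2j+n-1}$ with $j\ge0$ and $n\ge-1$. Such a term contributes to $d\sigma/dT$ at order $x^{j+n+1}$ or higher. Every term with $j+n\le1$ is already in Eq. (11), except $Q^4/(m^2K)$. That term belongs to the soft pole and is contained in Eq. (13).

In Eq. (1), $w_1$ and $w_3$ carry an extra factor $Q^2$. The only non-pole terms we need therefore come from $Nw_2$, in which $N=N|_{K=0}-2EK$. The cross section for visible energy below $mx$ is then $G_F^2m^2/\pi$ times

$$
\int_0^xdt\,\Big\{f(t)\,S\big(m(x-t),t\big)-bf_0\Big(2+\frac1\omega\Big)t(x-t)+\frac{2\alpha}{3\pi}A^2(Z^2+\mu^2)(x-t)^2\Big\}.
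$$

To differentiate with respect to $x$, use

$$
\frac{d}{dx}\int_0^xdt\,t^n\phi(x-t)=x^n\int_0^1ds\,ns^{n-1}\phi\big(x(1-s)\big).
$$

For $n=1$ the mean of $\ln(1-s)$ is $-1$. For $n=2$ its mean is $-\frac32$ and its variance is $\frac54$. With $L=\ln2x$, our second result is

$$
\boxed{\begin{aligned}
\frac{d\sigma}{dT}=\frac{G_F^2m}{\pi}\Big\{&f(x)+bf_0\,x\Big(L-\frac{11}{6}\Big)\\
&+bx^2\Big[f_1\Big(L-\frac73\Big)-f_0\Big(\frac{3L}{10}+\frac{27}{50}+\frac1{2\omega}\Big)\Big]+\frac{2\alpha}{3\pi}A^2(Z^2+\mu^2)x^2\\
&+\frac{b^2f_0x^2}{2}\Big[\Big(L-\frac73\Big)^2+\frac54-\frac{\pi^2}{6}\Big]+O(x^3)\Big\}
\end{aligned}} \tag{16}
$$

No expansion in $E/m$ has been made here.

### F. Coupling constants

We now take $f=e$. The physical couplings $V$ and $A$ are inputs. They absorb the short-distance electroweak corrections and the neutrino charge radius. We neglect the contributions of heavier particles to the slopes, which are of order $\alpha m^2/m_\mu^2$.

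Put $z=\alpha/\pi$, with $\alpha$ the on-shell coupling. Then $Z=-1$, $\mu=-(1+\kappa)$ and $M=V(1+\kappa)$, where

$$
\kappa=\frac z2+z^2\Big(\frac{197}{144}+\frac{\pi^2}{12}-\frac{\pi^2}{2}\ln2+\frac34\zeta_3\Big)+O(z^3).
$$

**Vector current.** The form factors are $V$ times the one-photon-irreducible QED form factors, times the vacuum polarization factor. The latter is $1+(z/15+41z^2/162)\,Q^2/m^2+\dots$ [11]. In our infrared scheme, the QED Dirac and Pauli slopes with respect to $q^2/m^2$ are, respectively [12],

$$
-\frac z8+z^2\Big(-\frac{4819}{5184}-\frac{49\pi^2}{432}+\frac{\pi^2}{2}\ln2-\frac34\zeta_3\Big),
$$

$$
\frac z{12}+z^2\Big(\frac{1751}{2160}+\frac{13\pi^2}{120}-\frac{23\pi^2}{60}\ln2+\frac{23}{40}\zeta_3\Big).
$$

**Axial current, non-singlet part.** This was computed in Ref. [13], and we use the expansion in Eq. (10) of Ref. [14]. In powers of $\alpha/4\pi$, the one-loop term is $-2-(\frac{2}{3\varepsilon}+\frac56)q^2/m^2$. The two-loop coefficient of $q^2/m^2$ is

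$$
\frac4{3\varepsilon}+\frac{64\pi^2}{15}\ln2-\frac{32}{5}\zeta_3-\frac{217\pi^2}{270}-\frac{1121}{180}+\Big(\frac{491}{81}-\frac{\pi^2}{2}\Big),
$$

where the last bracket is the electron loop. Three conversions are needed:

- Infrared subtraction removes the pole and leaves no finite term, because the static one-loop value has no $O(\varepsilon)$ part [15].
- The relation $\alpha_{\overline{\rm MS}}(m)=\alpha\,[1+(\alpha/4\pi)\pi^2\varepsilon/9+\dots]$ adds $-2\pi^2/27$.
- Dividing by the static value adds $-5/3$.

**Axial current, anomaly triangle.** Its contribution is $(z^2/4)\,\mathcal G_1$, with $\mathcal G_1$ given by Eq. (43) of Ref. [16]. We expand that expression about $Q^2=0$. The weight-four terms contribute $\frac29-\frac{14}{9}\zeta_2$ to the coefficient of $Q^2/m^2$. The other terms with an explicit $\zeta_2$ contribute $\frac45\zeta_2$, and the rest contribute $\frac43$. Thus

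$$
\mathcal G_1(Q^2)-\mathcal G_1(0)=\Big(\frac{14}{9}-\frac{17\pi^2}{135}\Big)\frac{Q^2}{m^2}+\dots
$$

Combining these results, we have through two loops

$$
\begin{aligned}
\frac{r_V}{V}&=-\frac{23}{120}z+z^2\Big(-\frac{6131}{5184}-\frac{49\pi^2}{432}+\frac{\pi^2}{2}\ln2-\frac34\zeta_3\Big),\\
\frac{r_M}{V}&=-\frac{13}{120}z+z^2\Big(-\frac{10507}{25920}-\frac{11\pi^2}{2160}+\frac{7\pi^2}{60}\ln2-\frac7{40}\zeta_3\Big),\\
\frac{r_A}{A}&=-\frac{5}{24}z+z^2\Big(-\frac{13049}{25920}-\frac{59\pi^2}{1080}+\frac{4\pi^2}{15}\ln2-\frac25\zeta_3\Big).
\end{aligned}\tag{17}
$$

The three $z^2$ coefficients are $0.21686$, $0.13214$ and $0.30086$.

## VI. Summary

Eqs. (15) and (16) give the inclusive cross section and the visible-energy spectrum in terms of elastic quantities, to all orders in $\alpha$.

For the electron, let $\sigma_0$ be the tree-level formula of Ref. [1] evaluated with the physical $V$ and $A$. Inserting Eq. (17) into Eq. (15) gives

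$$
\sigma=\sigma_0+\frac{G_F^2E^2}{\pi}\Big[\frac\alpha\pi X_1+\Big(\frac\alpha\pi\Big)^2X_2+O(\alpha^3)\Big].
$$

With $\omega=E/m$ and $\lambda=\ln2\omega$, the coefficients are

$$
\begin{aligned}
X_1={}&V^2\Big[\Big(\frac89\lambda-\frac{56}{135}\Big)\omega^2-\Big(\frac{32}{9}\lambda+\frac{208}{135}\Big)\omega^3\Big]\\
&+A^2\Big[\Big(\frac{40}{9}\lambda-\frac{230}{27}\Big)\omega^2-\Big(\frac{224}{9}\lambda-\frac{6344}{135}\Big)\omega^3\Big]\\
&+hVA\Big[2\omega-\frac{28}{3}\omega^2+\Big(\frac{64}{9}\lambda+\frac{2168}{135}\Big)\omega^3\Big]+O(\omega^4),
\end{aligned}\tag{18}
$$

$$
\begin{aligned}
X_2={}&V^2\big(-1.038\,\omega^2+5.235\,\omega^3\big)+A^2\big(-3.678\,\omega^2+20.95\,\omega^3\big)\\
&+hVA\Big[-1.314\,\omega+6.132\,\omega^2+\Big(\frac{32}{9}\lambda-34.01\Big)\omega^3\Big]+O(\omega^4).
\end{aligned}\tag{19}
$$

The function $X_1$ is known at all energies from Ref. [4]. The coefficient $X_2$ is new, and its exact form follows from Eqs. (4), (15) and (17). The $O(\alpha^2)$ correction to the spectrum, at any neutrino energy, begins as

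$$
\frac{G_F^2m}{\pi}\Big(\frac\alpha\pi\Big)^2\frac Tm\Big[-0.742\,V^2-1.203\,A^2-0.657\,hVA\,\frac mE\Big].
$$

Its $(T/m)^2$ term follows from Eq. (16) with the two-loop form factors. The $O(\alpha^3)$ corrections require only the three-loop elastic form factors of Ref. [17]. We have not evaluated them.

For $f=p,n$, the all-order statement needs momentum transfers below the electron mass, because of electron loops. At first order in $\alpha$ such loops occur only in the elastic form factors, so the radiative terms $I_2$ and $I_3$ hold for $E\ll m_\pi$. For the neutron they reduce to

$$
\sigma(\nu n\to\nu n\gamma)=\frac{\alpha G_F^2\mu^2E^4}{3\pi^2m^2}\Big[A^2+\frac{16}{15}A(hM-4A)\frac Em+\dots\Big].
$$

These results are expansions for a free target, and they do not give the two-loop total cross section at $E\gtrsim m$. In their range of validity the two-loop terms are very small, below $10^{-6}$ of the cross section at $E=0.1\,m$. The accuracy of a prediction there is limited by the static couplings and, for bound electrons, by atomic effects.
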